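# The Total Mass of the 𝒩=4 Multi-Instanton Measure at Finite Rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** We integrate the charge-$k$ ADHM measure of 𝒩=4 supersymmetric $SU(N)$ gauge theory, for all $k$ and all $N\ge2$, over every collective coordinate except the position, the size and the sixteen exact fermion zero modes. The integral converges absolutely and is given by an explicit finite sum. The derivation rests on an exact relation, at finite hypermultiplet mass, between integrals over smooth instantons and Nekrasov's partition function. For $SU(2)$ the result is negative at $k=5$, so the 𝒩=4 measure is not positive.

## 1. Introduction

Dorey, Hollowood, Khoze and Mattis [1] wrote down the multi-instanton measure of 𝒩=4 $SU(2)$ gauge theory, and linked it to the 𝒩=2 measure by sending a mass to infinity. Their formula was later extended to $SU(N)$ [2] and derived from the hyper-Kähler geometry of the moduli space (see [3]). Here we integrate it.

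Position and size are flat directions, and sixteen fermion zero modes are exact. The quantity to compute is therefore the coefficient that remains after all other coordinates are integrated out. We call it the total mass. To our knowledge it has been evaluated in only two cases: for $k=1$ [4], and at leading order as $N\to\infty$, where it gives the D-instanton factor $\sqrt N\,k^{-7/2}\sum_{d|k}d^{-2}$ [2].

Localization does not give the total mass directly. Nekrasov's formula [7] refers to the resolved moduli space, and point-like instantons still contribute when the resolution is removed. Their contribution was computed for $k=1$ in [5], which left $k>1$ open. Hollowood's all-orders calculation on the Coulomb branch [6] assumes that they affect only VEV-independent terms. That does not help at zero VEV, where the entire answer is such a term.

We show that the point-like contributions exponentiate, with an exponent exactly proportional to the squared hypermultiplet mass $m^2$. The total mass is then the $m^4$ coefficient of Nekrasov's free energy at the origin. This coefficient also enters an integrated correlator, studied in [9,10] at low instanton number and in the $1/N$ expansion.

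## 2. Formula for the total mass

Let $W$ be the flat space of ADHM data $x=(w,a')$. It has a real inner product $\langle\,,\rangle$ and complex structures $e_1,e_2,e_3$, which commute with the action of $\mathfrak g=\mathfrak u(k)$. Put $e_0=1$. Let $\mathcal C_\tau\subset W$ be the solution set of
$$\langle e_cTx,x\rangle=\tau^2\,\delta_{c1}\,i\,{\rm tr}\,T,\qquad T\in\mathfrak g,\quad c=1,2,3.\tag{1}$$
For $\tau>0$ the group $U(k)$ acts freely, and the quotient $M_k^\tau$ is the resolved moduli space [8]. We write $M^0_k$ for the quotient of the free part of $\mathcal C_0$, which is the space of ordinary smooth instantons. These spaces have dimension $4n$, where $n=kN$.

Since (1) vanishes on commutators, the four spaces $e_c\mathfrak gx$ are mutually orthogonal. The orthogonal complement $E_x$ of their sum $\mathbb H\mathfrak gx$ is the space of zero modes, with projector $\Pi$. The operator $\mathbf L$ of [1] is the quadratic form $|Tx|^2$. Choose a basis $T_a$ of $\mathfrak g$ orthonormal for this form, and set
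$$S_a=\Pi T_a\Pi,\qquad \Gamma(v)=\sum_aT_a\langle T_ax,v\rangle .$$
Here $\Gamma$ is the $U(k)$ connection. The Gauss and O'Neill formulae give the curvature of the moduli space:
$$F(v,v')\psi=\sum_{a}\sum_{c=0}^3\big[\langle e_cS_av',\psi\rangle e_cS_av-\langle e_cS_av,\psi\rangle e_cS_av'\big]-2\sum_a\langle S_av,v'\rangle S_a\psi .\tag{2}$$

When the $\delta$-functions in the measure of [1,2] are solved and the gauge group is divided out, the Jacobians cancel its factor $(\det\mathbf L)^{-3}$. What remains is
$$d\mu=d{\rm vol}\ \prod_{A=1}^4d^{2n}\psi^A\ e^{-S_{\rm quad}},\qquad \psi^A\in E_x,$$
where $S_{\rm quad}$ is the contraction of (2) with four fermions. We normalize $d\mu$ as in [3,5], so that the full Grassmann integral is the Euler form. A change of the one-instanton constant multiplies it by a $k$-th power.

At $\tau=0$, every $S_a$ annihilates the translation vectors and the quaternionic multiples of $x$. These give the sixteen exact modes. Remove them, normalized to unit length, and integrate over the other fermions. The result is a function $\mathcal D$, with
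$$\mathcal D\,d{\rm vol}=c_{2n-4}(E)\wedge\omega^4/4!\ .$$
Here $\omega$ is the Kähler form and $c_j$ is the Chern form of $F$, both for the complex structure $e_1$. The total mass is
$$\mathcal B_{k,N}=\frac1{2\pi^2}\int_\Sigma\mathcal D,\qquad \Sigma=M_k^0\cap\{|x|=1,\ {\rm tr}\,a'=0\}.\tag{3}$$

Let $X$ be the centre of mass. Define the size $\rho$ as the norm of the centred data divided by $\sqrt k$. Up to a constant independent of $k$ and $N$, the measure then reduces to
$$k^{-4}\,\mathcal B_{k,N}\ d^4X\,\frac{d\rho}{\rho^5}\,d^8\xi\,d^8\bar\eta .\tag{4}$$
The factor $k^{-4}$ comes from the norms of the bosonic and fermionic zero modes. At finite $N$ the coefficient refers to this root-mean-square definition of $\rho$.

We also need the mass-deformed integral over smooth instantons,
$$I_k(m)=\int_{M_k^0}\det\Big(m+\frac{iF}{2\pi}\Big)\,e^{\omega/2\pi-|x|^2/2}.\tag{5}$$
The term $m$ is the mass used in [1] to flow to 𝒩=2. The exponential is the $\Omega$-background cut-off with $\epsilon_1=\epsilon_2=1$. The Chern forms $c_j$ vanish for odd $j$ and for $j>2n-4$, and $\mathcal D$ is homogeneous of degree $8-4n$ in the centred data. Performing the radial and translational integrals gives
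$$I_k(m)=\mathcal B_{k,N}\,m^4+O(m^6).\tag{6}$$
The highest coefficient of $I_k$, that of $m^{2n}$, is the regulated integral of the 𝒩=2 measure.

We will establish the following for all $k\ge1$ and $N\ge2$.

**(i)** The integrals (3) and (5) converge absolutely.

**(ii)** Let $\mathcal Z(\mathfrak q,m)$ be Nekrasov's $U(N)$ 𝒩=2\* partition function at $\epsilon_1=\epsilon_2=1$ and zero Coulomb parameters. There are constants $\mathcal A_l$, independent of $m$, such that
$$\mathcal Z(\mathfrak q,m)=\exp\Big(m^2\sum_{l\ge1}\mathcal A_l\,\mathfrak q^l\Big)\Big(1+\sum_{k\ge1}I_k(m)\,\mathfrak q^k\Big).\tag{7}$$
By (6), $\mathcal B_{k,N}$ is therefore the coefficient of $\mathfrak q^km^4$ in $\log\mathcal Z$.

**(iii)** With sums over positive integers,
$$\boxed{\ \mathcal B_{k,N}=\lim_{\delta\to0}\Big[\sum_{pq=k}\mathcal R+\sum_{pq+p'q+p'q'=k}\mathcal L+\frac12\sum_{pq+p'q'=k}\mathcal P\Big]\ }\tag{8}$$
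where $\mathcal R,\mathcal L,\mathcal P$ are the rational functions of $\delta$ defined next. In particular $\mathcal B_{k,N}$ is rational.

Put $\epsilon_{1,2}=1\pm\delta$, $\alpha=p\epsilon_1$, $\beta=q\epsilon_2$, and
$$\gamma=\frac{\alpha-\beta}{2\delta\,\alpha\beta},\qquad U(z)=\frac{(z+\alpha)(z+\beta)}{z(z+\alpha+\beta)},\qquad P_N[f]=\frac{{\rm Res}_{z=0}f^N}{{\rm Res}_{z=0}f}.$$
Primed quantities are built from $p',q'$ in the same way. Then
$$\mathcal R=\gamma\ \partial_\nu\Big\{(1+\nu h)\,P_N\big[U(1+\nu g)\big]\Big\}_{\nu=0},$$
$$\mathcal L=\gamma\gamma'\,\frac{(\alpha-\beta')(\alpha+\alpha'-\beta-\beta')}{(\alpha+\alpha'-\beta')(\alpha-\beta-\beta')}\ P_N\Big[\frac{(z+\alpha+\alpha')(z+\alpha'+\beta)(z+\beta+\beta')}{z(z+\alpha+\alpha'+\beta)(z+\alpha'+\beta+\beta')}\Big],$$
$$\mathcal P=\gamma\gamma'\ \frac{{\rm Res}_{z=0}{\rm Res}_{z'=0}\ U(z)^NU'(z')^N\big(K(z-z')-1\big)}{{\rm Res}_0U\ {\rm Res}_0U'} .$$
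With sums over $1\le i\le p$ and $1\le j\le q$,
$$g(z)=-\sum\frac1{(z+i\epsilon_1+(j-1)\epsilon_2)(z+(i-1)\epsilon_1+j\epsilon_2)},$$
$$h=-\sum_{(i,j)\ne(1,1)}\frac1{((i-1)\epsilon_1-(j-1)\epsilon_2)(i\epsilon_1-j\epsilon_2)} .$$
Finally $K(z)=\prod_{\zeta,\zeta'}(z+\zeta-\zeta')^{\sigma(\zeta)\sigma(\zeta')}$. Here $\zeta$ runs over $0,\alpha+\beta$ with $\sigma=+1$ and over $\alpha,\beta$ with $\sigma=-1$, and likewise for $\zeta'$.

## 3. Convergence of the 𝒩=4 measure

The circle $x\to e^{\theta e_1}x$ preserves $\mathcal C_\tau$ and each subspace $E_x$. Let it act on the bundle $E$ through the identity of $W$. The equivariant extension of the integrand of (5) is
$$\Theta_\tau=\det\Big(m+\frac{iF}{2\pi}+\Phi\Big)\,e^{\omega/2\pi-|x|^2/2},\qquad \Phi\propto\sum_a\langle T_ax,e_1x\rangle S_a .$$
The coefficients $\langle T_ax,e_1x\rangle$ are bounded by $|x|$. By (1) they equal $-\tau^2\,i\,{\rm tr}\,T_a$, so $\Phi=0$ at $\tau=0$.

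**A pointwise bound.** Write the determinant as an integral over $4n$ Grassmann variables, and treat the $4n$ differentials as Grassmann variables too. By (2), the quartic part of the exponent is a sum of products of two bilinears, each linear in one $S_a$. Linearize these products with Gaussian variables $\chi$.

The density of $\Theta_\tau$ becomes $e^{-|x|^2/2}$ times the Gaussian average of a Pfaffian. Its $8n\times8n$ matrix has the form $\Xi\cdot(1,S_1,\dots,S_{k^2})^T$, with $\|\Xi\|\le C(1+|\chi|+|x|)$. Hence
$$|\Theta_\tau|\le C(1+|x|)^{4n}e^{-|x|^2/2}\,J\,d{\rm vol},\qquad J={\det}_{\mathbb R}\Big(1+\sum_aS_a^TS_a\Big)^{1/2}.\tag{9}$$
In the same way $|\mathcal D|\le CJ$. The measure $J\,d{\rm vol}$ is the volume of the metric
$$Q(v)=|v|^2+\sum_a|\Pi T_av|^2 .$$
This bounds curvature by the Jacobian of the Gauss map $x\mapsto\Pi$, an idea that goes back to Chern and Lashof [12].

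For $\kappa>0$, call *neck* the region where some singular value of $T\mapsto Tx$ lies in $[\tau/\kappa,\kappa]$. We claim that for every $R$
$$\sup_{0<\tau\le1}\int_{M^\tau_k,\ |x|\le R}J<\infty,\qquad \lim_{\kappa\to0}\ \limsup_{\tau\to0}\int_{{\rm neck},\ |x|\le R}J=0.\tag{10}$$
The geometry of these nested degenerations has been described by Dimakis and Rochon [11]. We prove (10) directly, starting with degenerations along curves.

**Curves.** Let $x(t)=\sum x_jt^j\in\mathcal C_{\tau(t)}$ be real analytic, with $\tau>0$ for $t>0$. Let $\mathfrak g_j$ be the subalgebra annihilating $x_0,\dots,x_{j-1}$, with $\mathfrak g_0=\mathfrak g$. Let $\mathfrak m_j$ be the orthogonal complement of $\mathfrak g_{j+1}$ in $\mathfrak g_j$.

For $\xi_i\in\mathfrak g_i$, the gauge transformation $\exp\sum_{i<j}t^{j-i}\xi_i$ fixes $x_0,\dots,x_{j-1}$ and adds $\sum\xi_ix_i$ to $x_j$. We can therefore arrange successively that
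$$x_j\perp\mathfrak g_ix_i\quad\text{for }i<j,\text{ as long as }\mathfrak g_j\ne0.\tag{11}$$
The process ends, because $\mathfrak g_j\neq0$ forces a singular value of size $O(t^j)$.

For $T\in\mathfrak g_i$, $T'\in\mathfrak g_j$ and $i<j$, (11) gives $\langle Tx_i,T'x_j\rangle=\langle[T,T']x_i,x_j\rangle=0$. So the spaces $\mathfrak m_ix_i$ are mutually orthogonal. It follows that exactly $\dim\mathfrak m_i$ singular values have order $t^i$.

No order exceeds ${\rm ord}\,\tau$. Indeed, if $j>{\rm ord}\,\tau$, then (1) makes every $T\in\mathfrak g_j$ traceless. But $\mathfrak g_j$ also contains $i$ times the projector on the range of $T$, so $T=0$.

Let $W_0$ be the subspace annihilated by $\mathfrak g_1$. For $j\ge1$, let $W_j$ consist of the vectors annihilated by $\mathfrak g_{j+1}$ and orthogonal to those annihilated by $\mathfrak g_j$. Write $\pi_j$ for the projectors, and put
$$\hat x_j=\pi_jx_j,\qquad \Lambda=\sum_jt^j\pi_j .$$
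Since $x_j\in W_0\oplus\dots\oplus W_j$, the vector $\Lambda^{-1}x$ is bounded.

Decompose $\mathfrak m_i=\bigoplus_{l\ge i}\mathfrak m_{il}$ in the same way. Elements of $\mathfrak m_{il}$ commute with $\mathfrak g_{l+1}$. If $l>i$, they are also orthogonal to the centralizer of $\mathfrak g_l$, and hence traceless. For $T\in\mathfrak m_{il}$:

- $Tx_b=0$ for $b<i$;
- $Tx_b\in W_l$ for $i\le b<l$;
- $Tx_b\in W_i\oplus\dots\oplus W_b$ for $b\ge l$.

Therefore
$$\Lambda Tx=t^{i+l}\big(u_T+O(t)\big),\qquad \Lambda^{-1}Tx=t^{i-l}\big(v_T+O(t)\big).$$
Here $u_T=Tx_i+\pi_iTx_l$, the second term being present only for $l>i$. The vector $v_T$ is $Tx_i$ plus components in the spaces $W_b$ with $b>l$. Two facts follow.

*(A) The matrix $\langle v_T,u_{T'}\rangle$ is invertible.* It is block triangular in $l$, and its diagonal blocks are Gram matrices of the independent vectors $Tx_i$.

*(B) We have $\langle e_cu_T,\hat x_j\rangle=0$ if $c=0$, and for all $c$ if $j<{\rm ord}\,\tau$.* The pairing vanishes unless $j\in\{i,l\}$, and then it equals $\pm\langle e_cTx_i,x_l\rangle$. For $c=0$ this is zero by (11) or by antisymmetry. For $c\neq0$ it is proportional to the coefficient of $t^{i+l}$ in (1). That coefficient vanishes for $l>i$ because $T$ is traceless, and for $l=i=j$ because $j<{\rm ord}\,\tau$.

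We draw three consequences.

*First, $\Gamma(dx/dt)$ is bounded.* The element $\xi=\Gamma(v)$ is determined by $\langle\Lambda^{-1}(v-\xi x),\Lambda Tx\rangle=0$ for all $T$. For $v=t\,dx/dt$ we have $\Lambda^{-1}v\to\sum j\hat x_j$. This is orthogonal to every $u_T$ by (B), so $\xi=O(t)$ by (A). Our gauge transformations were analytic, so the conclusion holds for the original curve.

*Second, if $\Lambda^{-1}v$ is bounded, so is $\Lambda^{-1}(v-\Gamma(v)x)$.* This follows from the same equations and (A).

*Third, $Q(v)\le C|\Lambda^{-1}v|^2$ on $W$. If $\mathfrak m_j\ne0$ for some $0<j<{\rm ord}\,\tau$, there is $v(t)\in E$ with $\Lambda^{-1}v\to\hat x_j\ne0$ and $Q(v)\to0$.* Each $T_a$ is a bounded combination of elements $t^{-i}T$ with $T\in\mathfrak m_i$. Such a $T$ annihilates $W_b$ for $b<i$, which gives the inequality.

Next, $\Lambda^{-1}E$ is the orthogonal complement of $\Lambda\mathbb H\mathfrak gx$. The vectors $e_cu_T$ are independent, because their top components $e_cTx_i$ are. So $\Lambda^{-1}E$ tends to their orthogonal complement, which contains $\hat x_j$ by (B).

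It remains to check that $Q(t^j\hat x_j)\to0$. The term $|t^j\hat x_j|^2$ and the terms with $i<j$ carry positive powers of $t$. Elements with $i>j$ annihilate $\hat x_j$. For $i=j$ we have $\Pi T\hat x_j=\Pi(t^{-j}Tx)+O(t)=O(t)$.

**Resolution.** On the set $\{(x,\tau):x\in\mathcal C_\tau,\ \tau>0\}$, both $\Pi$ and $\Gamma$ are rational, with denominator $\det\mathbf L$. By Hironaka's theorem [13], the closure of this set is the proper image of an analytic manifold with corners. The map is a diffeomorphism over $\tau>0$, and $\tau$ and $\det\mathbf L$ become locally monomials times units.

The projector $\Pi$ is bounded, and $\Gamma$ is bounded along every analytic curve. A pole along a boundary face would be detected by a curve transverse to that face. Hence $\Pi$ and $\Gamma$ are analytic up to the boundary. So is the quadratic form
$$\mathcal G=|dx-\Gamma x|^2+\tfrac18\big|d\Pi-[\Gamma,\Pi]\big|^2+|\Gamma|^2 .$$
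On $\mathcal C_\tau$ it equals $Q(dx-\Gamma x)+|\Gamma|^2$, and its volume is ${\rm Vol}\,U(k)\int J\,d{\rm vol}$.

In a compact part of the resolution, the level sets of $\tau$ have uniformly bounded volume. This proves the first claim in (10). Their volume is also uniformly small near any compact null subset of the boundary. For the second claim it therefore suffices to consider generic points of the faces.

Near such a point take coordinates $(t,u)$ with $\tau=t^e$. Orbit types are locally constant at generic $u$. So (11) can be imposed analytically in $u$, with all $\mathfrak g_j$ independent of $u$. There are two cases.

- If only $\mathfrak m_0$ and $\mathfrak m_e$ are nonzero, a neighbourhood of the point misses the neck for small $\kappa$.
- Otherwise $\mathfrak m_j\ne0$ for some $0<j<e$. The vectors $\Lambda^{-1}\partial_ux$ are bounded. By the second and third consequences, the $Q$-part of $\mathcal G$ has rank at most $4n-1$ at $t=0$. Then $\mathcal G$ has rank at most $4n-1+k^2$ on a face of dimension $4n+k^2$, and its volume density vanishes.

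This proves (10).

By rescaling, $\int_{|x|\le R}J\le CR^{4n}$ for $R\ge1$, uniformly in $\tau\le1$. The Gaussian in (9) thus controls large $|x|$. Compact subsets of $M_k^0$ are smooth limits of subsets of $M^\tau_k$, so Fatou's lemma gives (i).

The Euler form of the centred space $\widehat M_l^\tau$ is scale invariant and bounded by $CJ$. Hence the Gauss–Bonnet–Chern integral of [5],
$$\mathcal A_l=\int_{\widehat M^1_l}(\text{Euler form}),$$
also converges absolutely.

## 4. Relation between the smooth and resolved integrals

We prove (ii) by computing $\lim_{\tau\to0}\int_{M_k^\tau}\Theta_\tau$ in two ways.

**By localization.** The form $\Theta_\tau$ is equivariantly closed, and the fixed locus of the circle is compact. Apart from the Gaussian, all forms in the usual localization argument have semialgebraic coefficients. They grow at most polynomially, so no boundary term arises.

On the fixed locus, $\omega$ and $|x|^2$ scale as $\tau^2$ and drop out in the limit. Now localize on that compact locus with the remaining rotations and constant gauge transformations. The result is the sum over $N$-tuples of Young diagrams [7,8]
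$$\mathcal Z_k=\sum_{|\vec Y|=k}\ \prod_{w}\frac{w-1+m}{w}.\tag{12}$$
Here $w$ runs over the tangent weights, with $\epsilon_{1,2}=1\pm\delta$ and Coulomb parameters $a_I$. The shift by $-1$ reflects the circle action chosen on $E$. The argument also shows that the sum is regular at $\delta=a_I=0$, where it equals the required limit.

**By strata.** By (9) and (10) we may discard the neck and the region $|x|>R$. We take $\tau\to0$ first, and then $\kappa\to0$ and $R\to\infty$.

The remaining points approach compact subsets of the strata of $\mathcal C_0/U(k)$. A stratum consists of a smooth instanton of charge $k_0$ and distinct points of $\mathbb R^4$ with multiplicities $l_1,\dots,l_r$, where $k_0+\sum l_i=k$. Its stabilizer is $H=\prod U(l_i)$, with Lie algebra $\mathfrak h$.

By the slice theorem we can write
$$x=x'+\tau y,\qquad x'\in W^H,\quad y\perp W^H,\quad y\perp\mathfrak gx'.$$
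The small singular values are comparable to those of $\mathfrak h$ acting on $\tau y$. Outside the neck, $y$ is therefore bounded.

Divide the $\mathfrak h$-components of (1) by $\tau^2$, and the other non-invariant components by $\tau$. At $\tau=0$ the resulting equations say that

- $x'$ lies on the stratum;
- $y\perp\mathbb H\mathfrak gx'$;
- $y$ obeys (1) for $\mathfrak h$, with $\tau=1$.

For each $U(l_i)$, the space $W$ contains an adjoint hypermultiplet and $N+2k_0$ fundamentals. It also contains two bifundamentals for each pair of factors. The condition $y\perp\mathbb H\mathfrak gx'$ removes the bifundamentals and $2k_0$ of the fundamentals. So $y$ is a set of centred ADHM data for the charges $l_i$.

These equations are regular. By the implicit function theorem, our region of $M_k^\tau$ tends smoothly to the corresponding region of a bundle over the stratum, with fibre $\prod\widehat M^1_{l_i}$. If the fibre has dimension $4f$, the volume element is $\tau^{4f}(1+o(1))$ times the product volume. The space $E_x$ depends smoothly on $\tau$, and tends to the sum of a tangential and a normal part.

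Now examine the Pfaffian of Section 3. The normalized generators in $\mathfrak h$ are of order $1/\tau$. Tangential vectors are $H$-invariant up to $O(\tau)$. These generators therefore contribute $O(1/\tau)$ to the normal block, $O(1)$ to the mixed block and $O(\tau)$ to the tangential block. All other terms, including $m$, $\omega$ and $\Phi$, are $O(1)$.

Rescale the $8f$ normal Grassmann variables by $\tau^{1/2}$. The Jacobian cancels $\tau^{4f}$, and the matrix becomes block diagonal in the limit. The normal block retains only the curvature of the fibre. The tangential block is that of $\Theta_0$ on the stratum. The two blocks involve independent components of $\chi$. Thus the density tends to $\Theta_0$ on the stratum times the Euler form of the fibre.

The fibre integral is $\prod\mathcal A_{l_i}$. The stratum is metrically $M_{k_0}^0\times(\mathbb R^4)^r$, up to a null set and permutations of equal $l_i$. Each flat $\mathbb R^4$ contributes $m^2$. With $I_0=1$ we obtain
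$$\mathcal Z_k=\sum_{r\ge0}\frac1{r!}\sum_{k_0+l_1+\dots+l_r=k}I_{k_0}(m)\prod_{i=1}^r m^2\mathcal A_{l_i}.$$
This is (7). It connects the 𝒩=4 and 𝒩=2 integrals at every value of $m$, whereas the decoupling relation of [1] concerns $m\to\infty$.

## 5. Evaluation of the total mass

The weights in (12) come in pairs $w,\,2-w$. Each pair contributes
$$\varphi(w)=\frac{(w-\epsilon_1)(w-\epsilon_2)-\nu}{w(w-\epsilon_1-\epsilon_2)},\qquad \nu=m^2-\delta^2 .$$
Representatives of the pairs are as follows [8]. Each box of $Y_I$ gives the weight $({\rm arm}+1)\epsilon_1-{\rm leg}\,\epsilon_2$. Each pair $I<J$ gives the exponents in
$$e^{a_I-a_J}\big[t_1t_2V_I+V_J^*-(1-t_1)(1-t_2)V_IV_J^*\big],\tag{13}$$
where $t_i=e^{\epsilon_i}$ and $V_I=\sum_{(i,j)\in Y_I}t_1^{i-1}t_2^{j-1}$.

Since $\mathcal Z_k$ is a polynomial in $m^2$ that is regular at $\delta=0$, we need the $\nu^2$ coefficient of $\log\mathcal Z$ as $\delta\to0$. We work at generic $\delta$ and take the limit last.

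Every removable corner of a diagram contributes $\varphi(\epsilon_1)=\nu/\epsilon_1\epsilon_2$. Through order $\nu^2$, only three configurations survive: one rectangle, one L-shaped diagram, and two rectangles. The role of rectangles at first order was found in [9].

For a single diagram $Y$ in position $I$, (13) gives $\prod_{J\ne I}f_Y(a_I-a_J)$, where
$$f_Y(z)=\prod_{(i,j)\in Y}\varphi(z+i\epsilon_1+j\epsilon_2).$$
This function has a simple pole at $z=0$. The sum over $I$ is the sum of the residues of $\prod_Jf_Y(z-a_J)$ at $z=a_I$, divided by ${\rm Res}_0f_Y$. As all $a_J\to0$ it tends to $P_N[f_Y]$.

At $\nu=0$, the product of $\varphi$ over any rectangular array of weights telescopes to four factors. We apply this to each configuration.

*One rectangle.* Here $f_Y=U(1+\nu g+\dots)$, and the arm–leg product is $\nu\gamma(1+\nu h+\dots)$. The corrections $g$ and $h$ come from
$$\partial_\nu\log\varphi\,\big|_{\nu=0}=-\frac1{(w-\epsilon_1)(w-\epsilon_2)} .$$
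The $\nu^2$ coefficient is $\mathcal R$.

*One L-shape.* Split it into a $p\times q$ block and a $p'\times q'$ block, containing the two removable corners, and a $p'\times q$ block at the origin. Their arm–leg products are $\nu\gamma$, $\nu\gamma'$ and the fraction multiplying $\gamma\gamma'$ in $\mathcal L$. At $\nu=0$, $f_Y$ is the argument of $P_N$ in $\mathcal L$.

*Two rectangles.* At $\nu=0$ the last term in (13) telescopes to $K(a_I-a_J)$. For generic $\delta$, $K$ is regular at the origin and vanishes there. The sum over $I\ne J$ may therefore include $I=J$, and becomes a double residue. Taking the logarithm subtracts half the square of the first-order term, which replaces $K$ by $K-1$. This gives $\frac12\mathcal P$.

Adding the three contributions proves (8).

## 6. One- and two-instanton checks

For $k=1$ and $\delta=0$, the same residue argument gives
$$\mathcal Z_1=\frac{2m^2}{1-m^2}\,{\rm Res}_{z=1}\Big(\frac{z^2-m^2}{z^2-1}\Big)^N .$$
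Its $m^2$ and $m^4$ coefficients are
$$\mathcal A_1=\frac{2\,\Gamma(N+\frac12)}{\sqrt\pi\,\Gamma(N)},\qquad \mathcal B_{1,N}=\frac{\Gamma(N-\frac12)}{\sqrt\pi\,\Gamma(N-1)} .$$
The first agrees with the direct integration in [5]. The second has the $N$-dependence found in [4]. For $N=2$ it equals $\frac12$, as it must, since $\Sigma=S^3/\mathbb Z_2$ and $\mathcal D=1$.

For $k=2$ there is no L-shape, and $K=O(z^6)$ at $\delta=0$. For $N=2,3$ the last sum in (8) therefore reduces to $-\frac12\mathcal A_1^2$. Adding the two dominoes gives
$$\mathcal B_{2,2}=\frac{53}{36}-\frac98=\frac{25}{72},\qquad \mathcal B_{2,3}=\frac{863}{324}-\frac{225}{128}=\frac{9391}{10368}.$$
For $k=3$ and $N=2$, the three sums in (8) tend to $\frac{1445}{648}$, $0$ and $-\frac{20}9$. So $\mathcal B_{3,2}=\frac5{648}$. Both $SU(2)$ values are reproduced by a different formula in the next section.

There is also a consistency check at large $N$. The leading instanton term of the fourth mass derivative reported in [9] is proportional to $\sqrt N$ times the Eisenstein series of index $\frac32$. At weak coupling its $k$-th mode is proportional to $\sqrt{Nk}\sum_{d|k}d^{-2}$. Multiplying by the $k^{-4}$ in (4) gives the result of [2]. We have not derived this limit from (8) for general $k$.

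## 7. The sign of the $SU(2)$ measure

For the gauge group of [1] there is a shorter formula. For a $p\times q$ rectangle put $s=(\alpha+\beta)/2$ and $d=(\alpha-\beta)/2$, and let $a=(a_1-a_2)/2$. Fateev and Litvinov [14] proved that
$$\mathcal Z=\prod_{j\ge1}(1-\mathfrak q^j)^{-2\nu/\epsilon_1\epsilon_2}\ \mathcal H(a),\qquad \mathcal H(a)=1+\sum_{p,q\ge1}\frac{\mathfrak q^{pq}R_{pq}}{a^2-s^2}\,\mathcal H(d),$$
$$R_{pq}=-\frac12\,\frac{\prod(m-1+i\epsilon_1+j\epsilon_2)}{\prod'(i\epsilon_1+j\epsilon_2)} .$$
The products run over $1-p\le i\le p$ and $1-q\le j\le q$. The prime omits $(0,0)$ and $(p,q)$.

Expanding in $\nu$ gives $R_{pq}=\nu b\,(1-\nu r+\dots)$, where
$$b=\frac d{2\delta},\qquad r=\sum\frac1{\big((i-\frac12)\epsilon_1+(j-\frac12)\epsilon_2\big)^2-\delta^2}.$$
This sum runs over $1\le i\le p$ and $1-q\le j\le q$, omitting $(1,0)$. The logarithm of the prefactor of $\mathcal H$ is linear in $\nu$. Iterating the recursion twice and using (ii), we find
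$$\mathcal B_{k,2}=\lim_{\delta\to0}\Big\{\sum_{pq=k}\frac{b\,r}{s^2}+\sum_{pq+p'q'=k}\frac{b\,b'}{s^2}\Big[\frac1{s'^2-d^2}-\frac1{2s'^2}\Big]\Big\}.\tag{14}$$
For $k=2$ this is $\frac29+\frac18=\frac{25}{72}$. For $k=3$ it is $-\frac{137}{216}+\frac7{54}+\frac{83}{162}=\frac5{648}$. Both agree with Section 6.

For $k=5$, no denominator in (14) other than that of $b$ or $b'$ vanishes at $\delta=0$. Adding a non-square rectangle to its transpose replaces $b\,f$ by $\partial_\delta(d\,f)$ at $\delta=0$, where the derivative acts only on that rectangle's variables. For a $p\times1$ rectangle,
$$r=G_p+2(p^{-3}-G_p)\,\delta+O(\delta^2),\qquad G_p=2\sum_{i\le p}i^{-2}-p^{-2}.$$
The terms of (14), with transposes included, are:

| $(p,q)$ | $(p',q')$ | contribution |
|---|---|---|
| $(5,1)$ | none | $-284971/243000$ |
| $(1,1)$ | $(4,1)$ | $7/250$ |
| $(4,1)$ | $(1,1)$ | $629/1250$ |
| $(1,1)$ | $(2,2)$ | $1/16$ |
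| $(2,2)$ | $(1,1)$ | $1/16$ |
| $(2,1)$ | $(3,1)$ | $7421/121500$ |
| $(3,1)$ | $(2,1)$ | $4147/13500$ |

Their sum is
$$\mathcal B_{5,2}=-\frac{15011}{101250}<0 .$$
The fermion-integrated density $\mathcal D$ is therefore negative on an open set of smooth $SU(2)$ five-instantons. This cannot be repaired by the choice of one-instanton constant, since a constant that makes the $k=1$ measure positive has a positive fifth power. The positivity of the total mass at $k=1$ and at large $N$ thus does not extend to all $k$ and $N$.

## References

[1] N. Dorey, T. J. Hollowood, V. V. Khoze and M. P. Mattis, *Supersymmetry and the multi-instanton measure II*, hep-th/9709072.

[2] N. Dorey, T. J. Hollowood, V. V. Khoze, M. P. Mattis and S. Vandoren, *Multi-instanton calculus and the AdS/CFT correspondence in N=4 superconformal field theory*, hep-th/9901128.

[3] N. Dorey, T. J. Hollowood, V. V. Khoze and M. P. Mattis, *The calculus of many instantons*, hep-th/0206063.

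[4] N. Dorey, V. V. Khoze, M. P. Mattis and S. Vandoren, *Yang–Mills instantons in the large-N limit and the AdS/CFT correspondence*, hep-th/9808157.

[5] N. Dorey, T. J. Hollowood and V. V. Khoze, *The D-instanton partition function*, hep-th/0011247.

[6] T. J. Hollowood, *Testing Seiberg–Witten theory to all orders in the instanton expansion*, hep-th/0202197.

[7] N. Nekrasov, hep-th/0206161; U. Bruzzo, F. Fucito, J. F. Morales and A. Tanzini, hep-th/0211108. For the Gaussian cut-off see G. Moore, N. Nekrasov and S. Shatashvili, hep-th/9712241.

[8] H. Nakajima, Duke Math. J. 76 (1994) 365; H. Nakajima and K. Yoshioka, math/0306198.

[9] S. M. Chester, M. B. Green, S. S. Pufu, Y. Wang and C. Wen, arXiv:1912.13365 and arXiv:2008.02713.

[10] L. F. Alday, S. M. Chester, D. Dorigoni, M. B. Green and C. Wen, arXiv:2310.12322.

[11] P. Dimakis and F. Rochon, *Asymptotic geometry at infinity of quiver varieties*, arXiv:2410.15424.

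[12] S. S. Chern and R. K. Lashof, Amer. J. Math. 79 (1957) 306.

[13] H. Hironaka, Ann. Math. 79 (1964) 109 and 205.

[14] V. A. Fateev and A. V. Litvinov, *On AGT conjecture*, arXiv:0912.0504, Eqs. (1.22) and (2.6). The recursion was proposed by R. Poghossian, arXiv:0909.3412.
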